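\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Two-sided bounds for all energy levels of the fractional quantum oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enclose every energy level of the fractional quantum oscillator, for every L\'evy index $0<\mu<2$ and in every dimension $d$. For all states in $d\ge2$ and all odd states in $d=1$, we prove that the Langer-corrected Bohr--Sommerfeld energy lies strictly above the exact one. Its error is bounded by a closed expression valid for all quantum numbers. The even excited states in $d=1$ obey a modified rule with an explicit remainder. For the lowest state of each symmetry we obtain upper and lower bounds in terms of $\Gamma$ functions. The upper bounds are strictly better than the variational energies of Kirichenko and Stephanovich for every $0<\mu<2$.
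\end{abstract}
\maketitle

\section{Introduction}

L\'evy flights are random motions with heavy-tailed jumps. They are described by the fractional Laplacian $(-\Delta)^{\mu/2}$, which multiplies the Fourier transform by $|k|^\mu$. Used as a kinetic energy, this operator defines fractional quantum mechanics \cite{laskin}, whose simplest confined system is the oscillator
\begin{equation}
\tfrac12\left[(-\Delta)^{\mu/2}+|x|^2\right]\psi=E\psi,\qquad x\in\mathbb R^d,\quad 0<\mu\le2 .
\end{equation}
In momentum space, after separation of the angles, it becomes
\begin{equation}\label{rad}
-\frac{d^2u}{dk^2}+\left[\frac{L^2-1/4}{k^2}+k^\mu\right]u=\lambda u,\qquad u\sim k^{L+1/2}\ \ (k\to0),\qquad \lambda=2E .
\end{equation}
We denote the eigenvalues by $\lambda_0<\lambda_1<\dots$. For $d\ge2$ we have $L=l+d/2-1$, where $l$ is the orbital number. For $d=1$, the odd states $i=2n+1$ have $L=1/2$ and the even states $i=2n$ have $L=-1/2$.

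Kirichenko and Stephanovich \cite{ks} derived variational formulas for the two levels $i=0,1$ in $d=1$. From a comparison with numerics they reported errors of about $1.5\%$ and $0.3\%$. These formulas are upper bounds without an error estimate, and none is given for the higher levels.

Several other approaches bear on Eq.~\eqref{rad}. Crandall and Reno \cite{cr} bounded the one-dimensional ground state from both sides, to arbitrary precision, by a recursion. Hall's envelope method \cite{hall} bounds every level, but the relative width of its bounds does not shrink as $n$ grows. Semiclassical, fitted and perturbative formulas \cite{laskin,ffd,ssb,dvt,stk} are often accurate, but come without error bounds. Degano and Masoero \cite{dm} proved the Bohr--Sommerfeld rule asymptotically, for large $\lambda$ or large $L$. Closest to us in method are Conti and Masoero \cite{cm}. For $\mu>2$ and sufficiently large $L$, they obtained uniform estimates by splitting an integral equation for the spectrum into a WKB part and an oscillating part. One-sided semiclassical bounds for all quantum numbers are known for the zeros of Bessel functions \cite{flps}. We know of no such result for $0<\mu<2$.

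To state our main result, we introduce the radial action with Langer's correction \cite{langer} and Binet's function,
\begin{equation}
I(\lambda)=\frac1\pi\int_0^\infty\left(\lambda-k^\mu-\frac{L^2}{k^2}\right)_+^{1/2}dk,\qquad
J(x)=\ln\frac{\Gamma(x+1)\,e^x}{\sqrt{2\pi}\,x^{x+1/2}},
\end{equation}
where $a_\pm=\max(\pm a,0)$. \emph{Let $0<\mu<2$, and let $L=0$ or $L\ge1/2$. Then for every $n\ge0$}
\begin{equation}\label{main}
0<n+\frac12-I(\lambda_n)<\varepsilon\equiv\frac1{2\pi}\cot\frac{\pi\mu}4\left[J\!\left(\frac{2L}{\mu+2}\right)-J(L)\right].
\end{equation}
At $L=0$ the bracket means its limit $\frac12\ln(1+\mu/2)$. In particular, the semiclassical energy $\bar E_n$, defined by $I(2\bar E_n)=n+1/2$, satisfies
\begin{equation}\label{rel}
0<\frac{\bar E_n}{E_n}-1<\frac1{100\,L\,(2n+L+1)}\qquad(L\ge1/2)
\end{equation}
for all $0<\mu<2$. For $L=0$ the right-hand side is replaced by $1/[16(2n+1)]$.

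Only the even states in $d=1$ are left out by \eqref{main}. The excited ones are enclosed by Eq.~\eqref{even} below. The ground state, and the lowest state for any $L$, are enclosed by Eqs.~\eqref{W} and \eqref{temple}.

The proof starts from the rotation symmetry of Eq.~\eqref{rad} in the complex $k$ plane. This tool comes from the work of Sibuya \cite{sib}, Voros \cite{vor} and the ODE/IM correspondence \cite{dt,blz}. It gives an exact quantization rule equivalent to an equation of Destri--de Vega type \cite{ddv}, which we derive in the form we need. The new step is to show that the correction to the semiclassical rule is an average of a positive function whose integral is known exactly.

\section{General formalism}

In this section and in Sec.~\ref{sign}, $L=0$ or $L\ge1/2$. We put
\begin{equation}
\nu=\frac1{\mu+2},\qquad\beta=2\mu\nu,\qquad\alpha=\frac{\pi\mu}2,\qquad
s=e^\theta=\frac{\Gamma(1+1/\mu)}{2\sqrt\pi\,\Gamma(3/2+1/\mu)}\,\lambda^{1/\beta}.
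\end{equation}
Thus $s$ is the action at $L=0$. Functions of $\lambda$ are also regarded as functions of $s$ or $\theta$, and $s_n=s(\lambda_n)$. A prime on such a function means $d/ds$, and a dot means $d/d\theta$.

\subsection{Classical action}

For $L>0$ the action vanishes up to $\lambda_*=\min_k(k^\mu+L^2/k^2)$, which obeys
\begin{equation}\label{lstar}
(2\nu\lambda_*)^2(\mu\nu\lambda_*)^\mu=L^{2\mu}.
\end{equation}
By scaling, $I$ is homogeneous of degree one in $(s,L)$. The quantity $-\pi\,\partial I/\partial L$ is the apsidal angle in the potential $k^\mu$. We use a theorem of Castelli \cite{cas} (see also Rojas \cite{roj}): for $0<\mu<2$ and fixed energy, this angle increases with $L$, from $\pi/2$ for radial orbits to $\pi\sqrt\nu$ for circular ones.

Hence $I$ is concave in $L$, and by homogeneity it is concave in $s$ for $s>s_*=s(\lambda_*)$. There
\begin{equation}\label{cl}
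I\le s-L/2,\qquad 1\le I'\le b=\frac{L\sqrt\nu}{s_*}=\sqrt{\frac\pi e}\;e^{J(1/\mu+1/2)-J(1/\mu)} .
\end{equation}
In particular $s_*\ge L/2$. Since $J$ decreases, $1/b>0.93$. For $L=0$ we have $I=s$, and we set $s_*=0$ and $b=1$.

\subsection{Exact quantization rule}

The substitution $k=e^t$, $u=e^{t/2}v$ gives
\begin{equation}
v_{tt}=qv,\qquad q(t,\lambda)=e^{t/\nu}-\lambda e^{2t}+L^2,\qquad v(t,\lambda)\sim e^{Lt}\quad(t\to-\infty).
\end{equation}
An eigenfunction requires $q<0$ somewhere, so $\lambda_n>\lambda_*$. Let $N(\lambda)$ count the eigenvalues below $\lambda$. Let $N_T$ and $I_T$ be the counting function and the action when a Dirichlet wall is placed at $t=T$. Then
\begin{equation}\label{log}
|I_T-N_T|\le C\ln(2+\lambda),
\end{equation}
uniformly in $T$ and locally uniformly in $\mu\in(0,2]$.

To see this, we count the zeros of $v$ for large $\lambda$. Where $\lambda e^{2t}\le1$ there are none, by comparison with the Bessel equation of order zero, and the action is at most $1$. Where $e^{\mu t}\ge\lambda$ there is at most one zero. The remaining interval has length $O(\ln\lambda)$, and $-q$ is unimodal on it. The parts with $-q<1$ contribute $O(\ln\lambda)$ to both $I_T$ and $N_T$. On the part with $-q\ge1$, the Pr\"ufer phase differs from $\int\sqrt{-q}\,dt$ by at most $\frac14\int|q_t/q|\,dt=O(\ln\lambda)$.

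Now define
\begin{equation}
\mathcal C[h](\zeta)=\frac1\pi\int_0^\infty\frac{\zeta\,h(x)\,dx}{x(x-\zeta)},\qquad \mathcal F=\mathcal C[I-N],
\end{equation}
with $I-N$ taken as a function of $\lambda$. In the upper half-plane, $\mathrm{Im}\,\mathcal C[h]$ is the Poisson integral of $h$.

The function $v(T,\zeta)$ is entire of order $1/2$ in $\zeta$, so its product formula reads $\ln[v(T,\zeta)/v(T,0)]=-\pi\,\mathcal C[N_T]$. We also have $\sqrt{V-\zeta}-\sqrt V=-\mathcal C[(x-V)_+^{1/2}]$ for $V>0$. By \eqref{log} and dominated convergence,
\begin{equation}\label{Flim}
\pi\mathcal F(\zeta)=\lim_{T\to\infty}\left\{\ln\frac{v(T,\zeta)}{v(T,0)}-\int_{-\infty}^T\left[\sqrt{q(t,\zeta)}-\sqrt{q(t,0)}\right]dt\right\}.
\end{equation}
We need $\mathrm{Im}\,\mathcal F$ on two rays, and we set
\begin{equation}
w=\mathrm{Im}\,\mathcal F(e^{i\pi\beta}\lambda),\qquad P=\mathrm{Im}\,\mathcal F(e^{i\pi\beta/2}\lambda),\qquad z=I+w,\qquad f=z-N .
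\end{equation}

Let $\mu<2$, $\lambda>\lambda_*$ and $\zeta=e^{i\pi\beta}\lambda$. Since $e^{-Lt}v$ is a power series in $\lambda e^{2t}$ and $e^{t/\nu}$,
\begin{equation}\label{rot}
v(t-2\pi i\nu,\lambda)=e^{-2\pi i\nu L}\,v(t,\zeta),\qquad q(t-2\pi i\nu,\lambda)=q(t,\zeta).
\end{equation}

The function $q(t,\lambda)$ has no zeros in the strip $-2\pi\nu\le\mathrm{Im}\,t<0$. Indeed, a zero at $e^t=re^{-i\varphi}$ means $a_1e^{-i\mu\varphi}+a_2e^{2i\varphi}=\lambda$, with $a_1=r^\mu$ and $a_2=L^2/r^2$. Then
\begin{equation*}
a_1\sin(\varphi/\nu)=\lambda\sin2\varphi,\qquad a_2\sin(\varphi/\nu)=\lambda\sin\mu\varphi>0 .
\end{equation*}
This forces $L>0$ and $\varphi/\nu<\pi$. As $\sin x/x$ decreases on $(0,\pi)$, we get $a_1>2\nu\lambda$ and $a_2>\mu\nu\lambda$. Since $a_1^2a_2^\mu=L^{2\mu}$, Eq.~\eqref{lstar} gives $\lambda<\lambda_*$, a contradiction.

We may therefore take the branch of $\sqrt q$ in the strip that is positive at large real $t$. It equals $-i|q|^{1/2}$ between the real turning points and $-\sqrt{q(t,\zeta)}$ on the lower edge. It tends to $-L$ as $\mathrm{Re}\,t\to-\infty$.

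Let $t_+$ be the outer turning point. A real solution decaying at $+\infty$ is asymptotic to a real multiple of $q^{-1/4}\exp(-\int_{t_+}^t\sqrt q\,dt)$, as $\mathrm{Re}\,t\to\infty$ in closed substrips of $|\mathrm{Im}\,t|<3\pi\nu$ (Ref.~\cite{olv}, Chap.~6). We integrate from $t_+$ to $-\infty$ along the upper edge, cross the strip, and return along the lower edge. Modulo $\pi$, the phase of this solution at $T-2\pi i\nu$ is then
\begin{equation}\label{phase}
\frac\pi2-\pi I-2\pi\nu L+\mathrm{Im}\int_{-\infty}^T\sqrt{q(t,\zeta)}\,dt+o(1).
\end{equation}

At an eigenvalue, $v$ is such a solution. Comparing \eqref{phase} with \eqref{rot} and \eqref{Flim} shows that $z(\lambda_n)$ is a half-integer. The eigenvalues are continuous in $\mu\in(0,2]$, and by \eqref{log} so is $z(\lambda_n)$. At $\mu=2$ we have $w=0$, $I=\lambda/4-L/2$ and $\lambda_n=4n+2L+2$. Therefore
\begin{equation}\label{exact}
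I(\lambda_n)+w(\lambda_n)=n+\tfrac12 .
\end{equation}

\subsection{Integral relations and a sum rule}

The harmonic function $\mathrm{Im}\,\mathcal F$ grows at most logarithmically and vanishes on the negative axis. Poisson's formula in the sectors $0<\arg\zeta<\pi\beta$ and $\pi\beta/2<\arg\zeta<\pi$ gives, respectively,
\begin{gather}
P(s)=\frac1\pi\int_0^\infty\frac{s\,f(a)\,da}{s^2+a^2},\label{P}\\
w(\theta)=\int_{-\infty}^\infty g(\theta-\theta_1)P(\theta_1)\,d\theta_1,\qquad
g(\theta)=\frac\mu{2\pi}\,\frac{\sin\alpha}{\cosh\mu\theta-\cos\alpha}.\label{w}
\end{gather}
For $\mu<2$ the kernel $g$ is positive and decreases with $|\theta|$. Its integral is $1-\mu/2$. Its Fourier transform is $\sinh[\pi p(1/\mu-1/2)]/\sinh(\pi p/\mu)$, which lies between $0$ and $e^{-\pi|p|/2}$. Hence
\begin{equation}\label{g}
g\le g(0)=\frac\mu{2\pi}\cot\frac{\pi\mu}4\le\frac2{\pi^2},\qquad|\dot g|\le\frac4{\pi^3},\qquad|\ddot g|\le\frac{16}{\pi^4}.
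\end{equation}

By \eqref{exact}, $f$ jumps from $1/2$ to $-1/2$ at each eigenvalue, so $f^2$ is continuous. As $s\to0$, the functions $f$, $P$ and $\dot w$ vanish at least as fast as a power of $s$. Integration of $fz'=fI'+fw'$ thus yields
\begin{equation}\label{Phi}
\Phi(s)\equiv\int_0^sfI'\,ds=\frac{f^2}2-\mathcal E,\qquad\mathcal E=\int_{-\infty}^\theta f\dot w\,d\theta .
\end{equation}
For $s>s_*$ the function $1-1/I'$ is nonnegative and nonincreasing. The second mean value theorem gives
\begin{equation}\label{mean}
\int_{s_*}^sf\,ds=\Phi(s)-(1-1/b)\,\Phi(\tilde s)\quad\text{for some }\tilde s\in[s_*,s].
\end{equation}

At large $s$, both $f$ and $\dot w$ are $O(\ln s)$ by \eqref{log} and \eqref{w}. So the integral \eqref{mean} is $O(\ln^3s)$, and integration by parts in \eqref{P} gives $P=O(s^{-1}\ln^3s)$. These estimates are locally uniform in $\mu$. Consequently $P$ is bounded, and it depends continuously on $\mu\in(0,2]$ in the norm $\|P\|=\int|P|\,d\theta$.

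We can now compute $\int P\,d\theta$. Regard $P$ as a function of $x=\lambda^{1+\mu/2}$. In the second sector, $\mathcal F(\zeta)=\mathcal C[P]\big((e^{-i\pi\beta/2}\zeta)^{1+\mu/2}\big)$, because both sides have the same imaginary part and vanish at the origin. Therefore $\pi\mathcal F(-\infty)=-\mu\int P\,d\theta$.

On the other hand, Eq.~\eqref{Flim} says that $e^{\pi\mathcal F(-Y)}=\mathcal D[q(\cdot,-Y)]/\mathcal D[q(\cdot,0)]$ for $Y>0$, where
\begin{equation*}
\mathcal D[q]=\lim_{T\to\infty}\frac{v(T)}{v(-T)}\,q(T)^{1/4}\exp\left(-\int_{-T}^T\sqrt q\,dt\right)
\end{equation*}
is invariant under shifts of $t$. For $q=e^{2ct}+L^2$, the solution $v$ is a modified Bessel function of order $L/c$ and argument $e^{ct}/c$. Its asymptotics give $\mathcal D=\sqrt L\,e^{J(L/c)}$, or $\sqrt{c/2\pi}$ if $L=0$.

A shift brings $q(t,-Y)$ to the form $e^{2t}+\epsilon e^{t/\nu}+L^2$, with $\epsilon\to0$ as $Y\to\infty$. For $t\le T$ the solution is continuous in $\epsilon$. For $t\ge T$ the WKB error is controlled \cite{olv} by $\int_T^\infty|q^{-1/4}(q^{-1/4})_{tt}|\,dt=O(e^{-T})$, uniformly in $\epsilon$. So $\mathcal D$ is continuous at $\epsilon=0$. Taking $c=1$ and $c=1/(2\nu)$, we obtain the sum rule
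\begin{equation}\label{sum}
\int_{-\infty}^\infty P\,d\theta=A\equiv\frac{J(2\nu L)-J(L)}\mu\le\min\left(\frac14,\frac1{24L}\right).
\end{equation}
The inequality follows from the standard bounds $0<-dJ/dx<\min[1/(2x),1/(12x^2)]$.

\section{Semiclassical treatment}

\subsection{Sign and size of the correction}\label{sign}

We show that $P>0$. Suppose at first only that
\begin{equation}\label{hyp}
\mu=2\qquad\text{or}\qquad\|P_-\|\le10^{-4}.
\end{equation}
In the first case $w=0$, and all estimates of $w$ and $\mathcal E$ below are trivial. In the second case $\|P\|\le A+0.0002$, so \eqref{w} and \eqref{g} give
\begin{equation}\label{apr}
-0.001<w<0.051,\qquad|\dot w|\le\|P\|\max|\dot g|<0.033,\qquad|\ddot w|<0.042 .
\end{equation}
Then $z'>0$ for $s>\max(s_*,0.033)$, while $|z|<0.09$ at smaller $s$. By \eqref{exact}, $N$ is the integer nearest to $z$. Thus $f$ is a sawtooth function of $z$, and $|f|\le1/2$.

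The first step is the inequality
\begin{equation}\label{F}
F(s)\equiv\int_0^s(z_+-N)\,ds\ge\frac{f^2}2-\eta\qquad(s\ge s_*),\qquad\eta=0.028 .
\end{equation}
Note that $F$ is at least the integral \eqref{mean}. For $L\ge1/2$ we have $A\le1/12$, so
\begin{equation*}
|\mathcal E|\le\tfrac12\|\dot w\|\le g(0)\|P\|<0.017 .
\end{equation*}
Then \eqref{F} follows from \eqref{Phi} and \eqref{mean}, because $0.017+0.07\,(0.125+0.017)<\eta$.

For $L=0$ we use the oscillation of $f$. Here $0.449<s_0<0.501$. Put $f_1=s$ for $s<s_0$ and $f_1=f$ for $s>s_0$, so that
\begin{equation*}
\mathcal E=\tfrac12w^2\big(\min(s,s_0)\big)+\int_{-\infty}^\theta f_1\dot w\,d\theta .
\end{equation*}
For $s\ge s_0$, the function $\dot z=s+\dot w$ exceeds $0.416$. It also increases, since $\ddot z=s+\ddot w>0$. As $\int_{1/2}^zf\,dz\in[-1/8,0]$, the second mean value theorem places $\int_{1/2}^zf\,dz/\dot z$ in $[-0.301,0]$. Hence the integral of $f_1\,d\theta$ over any interval lies in $[-0.301,0.501]$.

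The zeros of $\ddot g$ satisfy $\cosh^2\mu\theta+\cos\alpha\cosh\mu\theta=2$, so there is one on each half-axis. The sets $\{\pm\dot g>y\}$ with $y>0$ are therefore intervals. Integrating over $y$, we see that the integral of $f_1$ against any translate of $\dot g$, up to any $\theta$, is at most $0.802\max|\dot g|$ in modulus. Thus $|\mathcal E|<0.0014+0.802\times0.033<\eta$. Since $b=1$, this proves \eqref{F} for $L=0$.

The second step is to show that $S(s)=\int_0^ssF\,ds$ is nonnegative. Put $y_0=\sqrt{2\eta}=0.2366\ldots$. While $z\le y_0$ we have $N=0$ and $F\ge0$. Beyond that point we apply \eqref{F} and integrate over $z$, with weight $s/z'$.

The function $f^2/2-\eta$ is positive on symmetric arcs centered at $z=j+1/2$, $j=0,1,\dots$. Each is followed by a symmetric negative arc centered at $z=j+1$. The areas of these arcs are
\begin{equation}\label{areas}
B_-=\tfrac43\eta y_0<0.0089,\qquad B_+=\tfrac1{24}-\eta+B_->0.0224,\qquad\text{so that}\quad B_-<0.4\,B_+ .
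\end{equation}
From \eqref{cl} and \eqref{apr} we have $I/b\le s-s_*\le I$ and $1-0.033/s\le z'\le b+0.033/s$. These give
\begin{equation}
\frac1b\left(s_*+\frac{z-0.051}b-0.033\right)\le\frac s{z'}\le s_*+z+0.036 ,
\end{equation}
where the upper bound is asserted on the negative arcs, on which $s>0.7$.

Both bounds are linear in $z$, so they may be evaluated at the centers of the arcs. For $L=0$ the resulting weights are $j+0.416$ and $j+1.036$. For $L\ge1/2$ they are at least $0.93s_*+0.86j+0.357$ and at most $s_*+j+1.036$, with $s_*\ge1/4$. In both cases the ratio exceeds $0.4$. By \eqref{areas}, each positive arc outweighs the negative one that follows it. Hence $S\ge0$ everywhere, and $S>0$ at large $s$.

Now insert $f=(z_+-N)-z_-$ into \eqref{P} and integrate the first part by parts twice. Since $z_-\le w_-\le\sup P_-$, we find
\begin{equation}
P(s)\ge\frac{8s}\pi\int_0^\infty\frac{a\,S(a)\,da}{(s^2+a^2)^3}-\frac12\sup P_- .
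\end{equation}
The integral is positive. Thus $\sup P_-\le\frac12\sup P_-$, which gives $P_-=0$ and then $P>0$.

It remains to remove assumption \eqref{hyp}. Consider the set of $\mu\in(0,2]$ for which $P\ge0$. We have just shown that it contains $\mu=2$. It is closed because $P$ is continuous in $\mu$. It is open because \eqref{hyp} holds near each of its points. So it is the whole interval, and $P>0$ for every $\mu$.

Equations \eqref{w} and \eqref{sum} now give $0<w<g(0)A=\varepsilon$ for $\mu<2$. Together with \eqref{exact}, this proves \eqref{main}.

To pass to energies, let $\bar s_n=s(2\bar E_n)$. By \eqref{cl}, $0<\bar s_n-s_n<\varepsilon$ and $\bar s_n\ge n+(L+1)/2$. Since $E\propto s^\beta$ with $\beta<1$,
\begin{equation}
0<\frac{\bar E_n}{E_n}-1<\frac{2\beta g(0)A}{2n+L+1-2\varepsilon}.
\end{equation}
The inequality $x\cot x\le1-x^2/3$ gives $\beta g(0)\le4\mu\nu(1-\pi^2\mu^2/48)/\pi^2<0.11$. Also $\varepsilon<0.017$ for $L\ge1/2$, and $\varepsilon<0.051$ for $L=0$. With \eqref{sum}, this yields \eqref{rel} and its counterpart for $L=0$.

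\subsection{Even states in one dimension}

Let $\lambda=2E_{2n}$, $n\ge1$, be an even level in $d=1$. The quantities $I$, $w$, $z$ and $\varepsilon$ will still refer to $L=1/2$, and $\zeta=e^{i\pi\beta}\lambda$.

The even eigenfunction has the phase \eqref{phase} with $L=1/2$, but it obeys \eqref{rot} with $L=-1/2$. At the parameter $\zeta$, the ratio of the even and odd solutions tends to the Weyl function $m(\zeta)=-\chi_k(0)/\chi(0)$, where $\chi$ is the decaying solution. Consequently
\begin{equation}\label{evphase}
z(\lambda)+2\nu+\pi^{-1}\arg m(\zeta)\equiv\tfrac12\pmod1 .
\end{equation}

By scaling, $m(\zeta)=(-\zeta)^{1/2}\,\mathcal M(y)$ with $y=(-\zeta)^{-1-\mu/2}$. Here $\mathcal M(y)$ is the same logarithmic derivative for the equation $\chi_{kk}=(1+yk^\mu)\chi$. It is analytic off the negative $y$ axis.

Let $\mathrm{Im}\,y>0$. Multiplying the two equations by the conjugates of their decaying solutions and integrating gives $\mathrm{Im}\,\mathcal M>0$ and $\mathrm{Im}\,m<0$. Hence $0<\arg\mathcal M<\nu\arg y<\pi\nu$. Since $\mathcal M>0$ for $y>0$ and $\mathcal M(+0)=1$, Poisson's formula yields
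\begin{equation}\label{xi}
\ln\mathcal M(y)=\int_0^\infty\frac{y\,\xi(x)\,dx}{1+xy},\qquad0\le\xi\le\nu .
\end{equation}

Our value of $\zeta$ corresponds to $y=-e^{-i\alpha}/X$, with $X=\lambda^{1+\mu/2}$. Put $\Omega=\pi^{-1}\arg\mathcal M(y)$, which lies in $(0,1/2)$. Equation \eqref{evphase} says that $z+\Omega$ is an integer. The level lies between two odd ones, so $|z-n|<1/2$. Therefore $z+\Omega=n$.

Two moments of $\xi$ follow from second-order perturbation theory as $y\to+0$. The unperturbed solution is $e^{-k}$, and the Dirichlet Green function is $\frac12(e^{-|k-k_1|}-e^{-k-k_1})$. They give
\begin{gather*}
\mathcal M=1+m_0y-(m_1-m_0^2/2)\,y^2+o(y^2),\\
m_0=\frac{\Gamma(\mu+1)}{2^{\mu+1}},\qquad m_1=\frac{\Gamma(2\mu+2)}{(\mu+1)\,4^{\mu+1}} .
\end{gather*}
Comparison with \eqref{xi} shows that $\int\xi\,dx=m_0$ and $\int x\xi\,dx=m_1$.

As in Markov's moment problem \cite{kn}, we compare $\xi$ with the step function $\xi_0$ equal to $\nu$ on $(0,m_0/\nu)$ and zero elsewhere. The function $\Psi(x)=\int_0^x(\xi_0-\xi)\,dx$ is nonnegative and vanishes at infinity. Its integral is $m_1-m_0^2/(2\nu)$. Integration by parts gives
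\begin{equation*}
\nu\ln\left(1+\frac{m_0y}\nu\right)-\ln\mathcal M(y)=\int_0^\infty\frac{\Psi(x)\,dx}{(x-Xe^{i\alpha})^2}.
\end{equation*}
The imaginary part of the kernel is at most $c_\mu/X^2$ in modulus. Here $c_\mu=3\sqrt3/(8\sin^2\alpha)$ for $\mu\le1$, and $c_\mu=1$ for $\mu>1$.

Combining this with $0<w<\varepsilon$, we find that \emph{for all $0<\mu<2$ and $n\ge1$, the level $\lambda=2E_{2n}$ obeys}
\begin{equation}\label{even}
\left|I(\lambda)+\Omega_0(\lambda)-n+\frac\varepsilon2\right|<\frac\varepsilon2+R,
\end{equation}
\emph{where}
\begin{equation}
\Omega_0=\frac\nu\pi\arg\left(1-\frac{m_0e^{-i\alpha}}{\nu\lambda^{1+\mu/2}}\right),\qquad
R=\frac{c_\mu}{\pi\lambda^{\mu+2}}\left(m_1-\frac{m_0^2}{2\nu}\right).
\end{equation}

The remainder $R$ grows like $1/\mu$ as $\mu\to0$, but $\beta R$ stays bounded. Moreover $s>n-0.27$, and $d(I+\Omega_0)/d\ln\lambda\ge[s-\nu g(0)]/\beta$. So \eqref{even} determines $E_{2n}$ with relative error $O(1/n)$, uniformly in $\mu$.

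\section{Variational treatment}

The lowest state for each $L\ge-1/2$ can be enclosed in closed form. Put $D=2L+2$, and write Eq.~\eqref{rad} as the eigenvalue problem for
\begin{equation*}
H=-\partial_k^2-\frac{D-1}k\,\partial_k+k^\mu\quad\text{with weight } k^{D-1}.
\end{equation*}
The two states of Ref.~\cite{ks} correspond to $D=1$ and $D=3$, with trial function $\exp(-ak^{1+\mu/2})$. We use instead $\phi(\kappa k)$, built from a Macdonald function:
\begin{equation}
\phi(k)=k\,K_{2\nu}\big(2\nu k^{1+\mu/2}\big),\qquad(\phi_k/k)_k=k^{\mu-1}\phi .
\end{equation}
Its expansion at the origin starts with the powers $1$, $k^2$ and $k^{2+\mu}$, as does that of the exact eigenfunction.

The Mellin transform of $K_{2\nu}^2$ \cite{olv} gives, up to a constant factor,
\begin{equation}
M(p)\equiv\int_0^\infty\phi^2k^{p-1}dk=(2\nu)^{-2\nu p}\,\frac{\Gamma(\nu p)\,\Gamma(\nu p+2\nu)\,\Gamma(\nu p+4\nu)}{\Gamma(\nu p+2\nu+1/2)} .
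\end{equation}
Integration by parts and the recurrence for $\Gamma$ yield, for $p>-2$,
\begin{equation}\label{rec}
\int_0^\infty\phi_k^2\,k^{p-1}dk=\frac{p+\mu}{p+2}\,M(p+\mu),\qquad
M(p+\mu+2)=\frac{(p+2)(p+4)}{2(2p+\mu+6)}\,pM(p).
\end{equation}
Here $pM(p)$ stands for $-\int_0^\infty(\phi^2)_k\,k^p\,dk$, which converges for $p>-2$.

The mean value of $H$ is smallest at $\kappa^{\mu+2}=\mu(D+2)/[2(D+\mu)]$. Hence
\begin{equation}\label{W}
\lambda_0\le W=\frac{\mu+2}2\left[\frac{2(D+\mu)}{\mu(D+2)}\right]^{\mu\nu}\frac{M(D+\mu)}{M(D)} .
\end{equation}

We now compare $W$ with the optimized value of Ref.~\cite{ks}. With $x=\nu D$ and $\delta=\mu\nu$, that value is
\begin{equation}
W_{\rm KS}=\frac1{2\nu}\,(8\mu\nu^2)^{-\delta}\,\frac{\Gamma(2x+2\delta)}{\Gamma(2x)} .
\end{equation}
Put $G(x)=\ln[\Gamma(x+\delta)/\Gamma(x)]$ and $r=1-2\delta\in(0,1)$. The duplication formula and Gauss's integral for the digamma function give
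\begin{align}
\ln\frac{W_{\rm KS}}W&=G(x+\tfrac12)-G(x+1-\delta)+G(x+\tfrac32-\delta)-G(x+2-2\delta)+\delta\ln\frac{x+1-\delta}{x+\delta}\nonumber\\
&=\int_0^\infty e^{-(2x+1)\tau}\,\frac{1-e^{-r\tau}}\tau\left[\frac{1-r}2\,(e^{r\tau}-1)-r+\frac{\sinh r\tau}{\sinh\tau}\right]d\tau .
\end{align}
The bracket is positive. To see this, expand $r\sinh\tau-\sinh r\tau$ in powers of $\tau$. For $j\ge1$ we have $1-r^{2j}\le(1-r)[1+(2j-1)r]$ and $(2j-1)/(2j+1)!\le1/[6(2j-1)!]$. Therefore
\begin{equation*}
r-\frac{\sinh r\tau}{\sinh\tau}\le r(1-r)\left(1-\frac\tau{\sinh\tau}+\frac{r\tau^2}6\right)<r(1-r)\left(\frac\tau2+\frac{r\tau^2}4\right)<\frac{1-r}2\,(e^{r\tau}-1).
\end{equation*}
Thus \emph{$W<W_{\rm KS}$ for all $0<\mu<2$ and all $D\ge1$.}

The same trial function gives a lower bound. At the optimal $\kappa$,
\begin{equation*}
H\phi(\kappa k)=D\kappa^2\left[-\frac{\phi_a(a)}a+\frac{2-\mu}{\mu(D+2)}\,a^\mu\phi(a)\right]_{a=\kappa k}.
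\end{equation*}
Squaring and using \eqref{rec}, we find $\langle H^2\rangle=(1+\sigma^2)W^2$, where
\begin{equation}
1+\sigma^2=\frac{M(D)M(D+2\mu)}{M(D+\mu)^2}\;\frac{D\nu^2}{(D+\mu)^2}\left[D(2-\mu)^2+\frac{4\mu(D+2)(2D+3\mu+2)}{D+\mu+2}\right].
\end{equation}
Let $W<\Lambda\le\lambda_1$. Temple's inequality \cite{temple}, $\langle(H-\lambda_0)(H-\Lambda)\rangle\ge0$, then reads
\begin{equation}\label{temple}
\lambda_0\ge W-\frac{\sigma^2W^2}{\Lambda-W}.
\end{equation}
By the spectral theorem, the excited states have total weight at most $\sigma^2W^2/(\Lambda-W)^2$ in the normalized trial function. So the wave function is controlled as well.

For $D=1$ and $D=3$, the bound \eqref{main} supplies an admissible $\Lambda$ at every $\mu$. Indeed, $\Gamma(2x+2\delta)\le(2x)^{2\delta}\Gamma(2x)$ shows that $W_{\rm KS}$ is at most the value of $\lambda_*$ at $L=D/2$. By \eqref{cl}, this gives $s(W)<0.36D$. On the other hand, \eqref{main} gives $s(2E_2)>s(2E_1)>0.73$ and $s(2E_3)>1.73$ for the one-dimensional levels.

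\section{Analysis of the accuracy}

We illustrate the bounds in $d=1$ by inserting tabulated values of $\Gamma$ into the formulas above. Table~\ref{tab} shows the two lowest levels.

The values of $\Lambda$ follow from \eqref{main} and \eqref{even} with $I\le s-1/4$. In \eqref{even}, the decreasing functions $\Omega_0$ and $R$ are replaced by their values at the lower bound for $E_1$. In these examples, the error of the upper bound is about thirty times smaller than in Ref.~\cite{ks} for the ground state. It is about five times smaller for the first excited state.

\begin{table}[h]
\begin{tabular}{ccccccc}
\hline\hline
$\mu$ & $i$ & $\Lambda$ & Lower, Eq.~\eqref{temple} & Upper, Eq.~\eqref{W} & Variational \cite{ks} & Numerical \cite{ks}\\ \hline
1/2 & 0 & 2.17 & 0.5285 & 0.5302 & 0.5389 & 0.529809\\
1/2 & 1 & 2.53 & 0.9138 & 0.9178 & 0.9223 & 0.916697\\
1 & 0 & 3.20 & 0.5090 & 0.5096 & 0.5144 & 0.509396\\
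1 & 1 & 4.06 & 1.1675 & 1.1699 & 1.1736 & 1.16905\\
\hline\hline
\end{tabular}
\caption{Energies $E_i$ in one dimension. Our bounds are rounded outwards. The last column is quoted from Table I of Ref.~\cite{ks}.}\label{tab}
\end{table}

For the odd levels, Eq.~\eqref{rel} says that the semiclassical energy is too high by less than $2\%/(i+1/2)$, whatever the value of $\mu$. The midpoint of this interval is therefore within $0.3\%$ of $E_3$ and within $0.2\%$ of $E_5$.

For the even level $i=2$, we have $\varepsilon<0.0101$ and $R<0.0006$ at $\mu=1$. At $\mu=1/2$ the corresponding bounds are $0.0126$ and $0.0027$. In both cases \eqref{even} determines $E_2$ to within $0.35\%$.

The accuracy improves quickly with angular momentum. For example, in $d=3$ the semiclassical error of every level with $l\ge3$ is below $0.07\%$ for all $\mu$.

\section{Outlook}

We have bounded every level of the fractional quantum oscillator from both sides, for all $0<\mu<2$ and all dimensions. This includes the three-dimensional problem proposed in Ref.~\cite{ks}. The central result \eqref{main} gives both the sign and the size of the error in the Langer-corrected rule, with no large parameter.

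The result carries over to the ordinary Schr\"odinger equation with attractive potential $-r^{-\beta}$, $0<\beta<1$. There $q=|\lambda|e^{2t}-e^{(2-\beta)t}+L^2$. The familiar duality $t\to t/(2\nu)+\mathrm{const}$ turns this into our problem, with $L$ replaced by $L/(2\nu)$. It preserves the action and the number of nodes. Hence the Langer energies are strict upper bounds for all bound states of these potentials in $d\ge2$.

Some questions remain open. For the even states in $d=1$, the bound on the relative energy error is uniform in $\mu$, but the bound $R$ on the error in the action is not. We have evaluated the width of the enclosure \eqref{W}, \eqref{temple} only at particular values of $\mu$. Finally, the kernel $g$ changes sign at $\mu=2$. This suggests that the left inequality in \eqref{main} is reversed for $\mu>2$, which we have not proved.

\end{document}
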